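# Parameterized Streaming Algorithms for Vertex Cover Below Factor Two

Claude

*Autonomous unpublished manuscript*

## Abstract

A vertex cover of size at most $k$ can be found exactly from a graph stream in $\tilde O(k^2)$ space. With only $\tilde O(k)$ space, roughly the size of the answer, a maximal matching gives a 2-approximation, and this factor was recently shown to be optimal for one pass. On general graphs, the known algorithms that beat it by a constant in this space make exponentially many passes.

We show that an arbitrarily small polynomial number of passes is enough. Our algorithms are randomized and allow both insertions and deletions of edges. We prove the following results:

- For every $\gamma>0$ there is an $\varepsilon>0$ such that Vertex Cover has a $(2-\varepsilon)$-approximation in $\tilde O(k)$ space and $\tilde O(k^\gamma)$ passes. One can take $\varepsilon=\Omega(1/\log(1/\gamma))$.
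- In $\tilde O(k)$ space and polylogarithmically many passes, the ratio is $2-\Omega(1/\log\log k)$.
- In $\tilde O(k^{1+\gamma})$ space and polylogarithmically many passes, the ratio is $2-\Omega(1/\log(1/\gamma))$.

Taking $k=n$ in the first two results gives semi-streaming algorithms for all $n$-vertex graphs.

## 1 Introduction

When a graph is too large to store, we would like the memory of an algorithm to be governed by the size of the solution. Chitnis, Cormode, Hajiaghayi and Monemizadeh [8] made this the basis of *parameterized streaming*. For Vertex Cover they showed that one pass over an insertion-only stream needs $\tilde\Theta(k^2)$ bits. Once $k$ is comparable to $n$, this is the size of the whole graph.

Approximation brings the space down to $\tilde O(k)$, since the endpoints of a maximal matching form a cover of at most twice the optimal size. Whether this can be improved is a basic question about the semi-streaming model [14]. Assadi, Jiang and Xiang [5] showed that in one pass it cannot be improved by any constant, even on bipartite graphs.

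With more passes, the bipartite case is handled by linear programming. On general graphs the linear program has integrality gap two, and beating two by a constant is computationally hard [18, 21]. A streaming algorithm may search exhaustively over what it has stored, but it can store very few edges per vertex. We show that this is still enough to beat two.

### 1.1 Parameterized Approximation in Streams

We write $\tau(G)$ for the size of a minimum vertex cover of $G$. The notation $\tilde O$ hides factors polynomial in $\log n$, and logarithms are to base two.

**Definition 1 (Approximate $VC(k)$).** We are given a stream of edge insertions and deletions with final graph $G$, and an integer $k\ge\tau(G)$. An *$\alpha$-approximation for $VC(k)$* returns a vertex cover of $G$ of size at most $\alpha\,\tau(G)$, with probability at least $1-1/n$.

No promise is made about the intermediate graphs of the stream.

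### 1.2 Streaming Below Factor Two: Our Results

Our main result trades the number of passes against the approximation ratio.

**Theorem 2.** *There is an absolute constant $c>0$ such that, for all $k\ge4$ and $\gamma\in[1/\log k,\,1/2]$, $VC(k)$ has a $\big(2-c/\log(1/\gamma)\big)$-approximation with either of the following resource bounds:*

*(a) $\tilde O(k)$ space and $\tilde O(k^\gamma)$ passes;*

*(b) $\tilde O(k^{1+\gamma})$ space and $\tilde O(1)$ passes.*

Taking $k=n$, with $\gamma$ either constant or $1/\log n$, gives the following.

**Corollary 3.** *For every $\gamma>0$, a semi-streaming algorithm with $\tilde O(n^\gamma)$ passes approximates minimum vertex cover within a constant strictly below two. With polylogarithmically many passes, the ratio $2-\Omega(1/\log\log n)$ is achievable.*

The space bounds include all working memory. The expected running time is $2^{k\,\mathrm{polylog}\,k}$ times a polynomial. The constant $c$ is very small and we do not optimize it. We do not settle whether a constant improvement is possible with both $\tilde O(k)$ space and polylogarithmically many passes.

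Theorem 2 follows from a statement about independent sets.

**Theorem 4.** *There are absolute constants $c_0,c_1\in(0,1/100]$ and $n_0$ such that the following holds. Let $n\ge n_0$, $\gamma\in[1/\log n,\,1/2]$ and $\varepsilon=c_0/\log(1/\gamma)$. Suppose that the final graph of a dynamic stream has $n$ vertices and an independent set of size at least $(1/2-\varepsilon)n$. Then an independent set of expected size at least $c_1\varepsilon n$ can be found using either (a) $\tilde O(n)$ space and $\tilde O(n^\gamma)$ passes, or (b) $\tilde O(n^{1+\gamma})$ space and $\tilde O(1)$ passes.*

### 1.3 Related Work

The $\tilde O(k^2)$ bound of [8] was extended to unrestricted dynamic streams in [7]. For exact solutions, the product of passes and space is $\Omega(k^2)$ [1]. Chitnis and Cormode [6] find an exact solution with $O(k\log n)$ bits and $2^k$ passes, and ask whether exponentially many passes are necessary. Theorem 2 shows that they are not necessary for beating two.

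The closest algorithmic result is due to Fomin, Le, Lokshtanov, Saurabh, Thomassé and Zehavi [15]. Their lossy kernelization protocols sample edges and solve the sample exactly. They obtain ratio $1.721$ with samples of size $O(k^{3/2})$, and a constant below two with samples of size $k^{1+\gamma}$ for fixed $\gamma>0$. In a stream these samples must be stored, so the space exceeds $\tilde O(k)$ by a polynomial factor. Derakhshan, Ghasemi and Rajaraman [12] beat two with linear one-way communication among a constant number of parties, each of whom may store its entire input. Streaming linear programming for bipartite graphs is developed in [2]. In polynomial time with unrestricted space, the best known ratio is $2-\Theta(1/\sqrt{\log n})$ [17].

Several of our ingredients have earlier sources. Repeatedly solving a sample and adding violated constraints goes back to Clarkson [9]. Vertex sampling at doubly exponential scales appears in [4, 11], and peeling by degree in [22]. Section 3 is an approximate version of the Nemhauser–Trotter reduction [20]. The second-moment calculation in Lemma 11 follows Garsia's proof of the dual Doob inequality [16]. Controlling overfitting by description length, as in Lemma 13, is standard in adaptive data analysis [13].

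**Outline.** Section 2 collects the tools we use. Section 3 derives Theorem 2 from Theorem 4. Section 4, the main part of the paper, proves Theorem 4.

## 2 Preliminaries

**Streaming Model.** The vertex set is known, the graph is simple at all times, and the stream is fixed before the algorithm draws its random bits. For an edge set $E$ and a vertex set $U$, we write $E[U]$ for the edges of $E$ with both endpoints in $U$. Given edge weights, the *load* of a vertex is the total weight of its edges.

**Sketches.** We use four standard tools.

1. *Counting.* If the weight of each pair is computable from memory, one counter gives the load of a vertex in one pass.
2. *Sparse recovery.* Fix a set of pairs before a pass. With $\tilde O(s)$ bits we can list its edges or detect that there are more than $s$. This is a deterministic linear sketch, using Reed–Solomon syndromes and a counter; see [8].
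3. *Count-Min* [10]. For a nonnegative vector $x$, $O(\eta^{-1}\log n)$ counters give estimates with $x_v\le\hat x_v\le x_v+\eta\|x\|_1$ for all $v$, with high probability.
4. *Maximal matching* [3, 19]. A maximal matching of a dynamic stream can be found with high probability in $\tilde O(n)$ space and $O(\log n)$ passes.

**Greedy Matching.** The greedy algorithm keeps a set of *free* vertices and scans a sequence of edges. When both endpoints of an edge are free, it matches them, and they cease to be free.

**Fact 5.** *Suppose two runs scan the same sequence, and their free sets initially differ in at most one vertex. Then their free sets always differ in at most one vertex.*

Indeed, the runs can disagree only on an edge $xy$ at the vertex $x$ where they differ. Afterwards they differ only at $y$.

**Concentration.** We use the following form of the bounded differences inequality.

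**Fact 6** ([23]). *Let $\phi$ be a function of $N$ independent bits, each equal to one with probability $p$. If changing one bit changes $\phi$ by at most $L$, then*

$$\Pr\big[|\phi-\mathbb E\phi|\ge\lambda\big]\le2\exp\Big(-\frac{\lambda^2}{2NpL^2+2L\lambda/3}\Big).$$

## 3 Approximation Algorithm for $VC(k)$

In this section we prove Theorem 2, assuming Theorem 4. We write $\tau=\tau(G)$.

### 3.1 Approximate Kernel for $VC(k)$

**Lemma 7.** *Let $1/\delta\ge20$ be an integer. In $O(\delta^{-2}\log n)$ passes and $k\cdot\mathrm{poly}(\delta^{-1}\log n)$ space we can find, with high probability, disjoint sets $B,H$ such that every edge meets $B$ or lies inside $H$, and $2|B|+|H|\le(2+10\delta)\tau$.*

*Proof.* We choose sets $C_1,\dots,C_L$, one per pass, where $L=\lceil2\delta^{-2}\ln n\rceil$. Let $m_e$ be the sum of $|e\cap C_i|$ over the sets chosen so far. Give $e$ weight $(1-\delta)^{m_e}$, and let $\Phi$ be the total weight. In each pass, compute $\Phi$ and overestimate all loads within $\delta\Phi/k$ by Count-Min. The next set is a smallest set whose estimated loads sum to at least $\Phi$.

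A minimum vertex cover qualifies, so $|C_i|\le\tau$. The true loads in $C_i$ therefore sum to at least $(1-\delta)\Phi$. Since $(1-\delta)^x\le1-\delta(1-\delta)x$ for $x\in\{0,1,2\}$, each pass multiplies $\Phi$ by at most $1-\delta(1-\delta)^2$. At the end, every edge satisfies

$$\exp\big(-\delta m_e/(1-\delta)\big)\le(1-\delta)^{m_e}\le n^2\exp\big(-L\delta(1-\delta)^2\big),$$

and hence $m_e\ge(1-4\delta)L$. Put $x_v=\min\{1,\ |\{i:v\in C_i\}|/((1-4\delta)L)\}$. Then $x_u+x_v\ge1$ on every edge, and $\sum_vx_v\le\tau/(1-4\delta)\le(1+5\delta)\tau$.

For $a\in(0,1/2)$, let $B=\{v:x_v>1-a\}$ and $H=\{v:a\le x_v\le1-a\}$. Every edge meets $B$ or lies inside $H$. For uniform $a$, the expectation of $2|B|+|H|$ is $2\sum_vx_v$. We take the best $a$. ∎

### 3.2 Proof of Theorem 2

Let $\varepsilon=c_0/\log(1/\gamma)$, and apply Lemma 7 with $1/\delta=\lceil40/(c_1\varepsilon)\rceil$. Then $|H|\le3k$.

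If $|H|<n_0$, store $G[H]$ and let $W$ be a maximum independent set of it. Otherwise run Theorem 4 on $G[H]$ with parameter $\max\{\gamma,1/\log|H|\}$. Repeat this $O(\varepsilon^{-1}\log n)$ times, and let $W$ be the largest independent set found. Output the vertex cover $B\cup(H\setminus W)$.

If $|H|\le(2-2\varepsilon)\tau$, the output has size at most

$$\tfrac12(2|B|+|H|)+\tfrac12|H|\le(2+5\delta-\varepsilon)\tau.$$

Otherwise $G[H]$ has an independent set of size at least $|H|-\tau\ge(1/2-\varepsilon)|H|$. Each run then finds at least $c_1\varepsilon|H|/2$ vertices with probability at least $c_1\varepsilon/2$. So $|W|\ge c_1\varepsilon\tau/2$ with high probability, and the output has size at most $(2+10\delta-c_1\varepsilon/2)\tau$. In both cases the ratio is at most $2-c_1\varepsilon/4$. ∎

## 4 Streaming Algorithm for a Large Independent Set

In this section we prove Theorem 4. Thus $G$ has $n$ vertices and an unknown independent set $I$ with $|I|\ge(1/2-\varepsilon)n$, and we seek an independent set of size $\Omega(\varepsilon n)$.

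Hidden constants are absolute and do not depend on $c_0$. We fix $c_0$ at the end, and then $n_0$. Since $\varepsilon\ge c_0/\log\log n$, any error of the form $n(\log\log n)^{O(1)}/\log n$ is $o(\varepsilon n)$. The algorithm checks its output in a final pass. It returns the empty set if this check fails, if a step is undefined, or if it would exceed its resource bounds.

### 4.1 Outline

We produce many sets, each containing almost half of the vertices, such that almost every edge lies inside very few of them. A vertex is output if it belongs to noticeably more than half of a small random selection of these sets.

**Levels.** Edges are arranged in $O(\log\log n)$ levels, with fewer edges on lower levels. Each new set contains only a polynomially small share of the edges that a level can hold, and no edge of level 0. An edge that keeps appearing inside our sets moves down a level.

**Short descriptions.** The high levels are too dense to store, so we look at them through small vertex samples. Such a sample can only test candidates with short descriptions. Because $I$ contains almost half of the vertices, membership in $I$ is nearly determined by the membership of a suitable random neighbor. This gives an approximation of $I$ whose description is short wherever the graph is dense.

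**Searching without overfitting.** The main difficulty is to choose one candidate that works for all levels. We may delete $O(\varepsilon n)$ vertices from it in total, so we must account for deletions jointly across levels. This joint count depends on the long description of the sparse parts, and an unrestricted search could fit the small samples by accident. We use a recursive search in which the small samples influence the long parts of the description through very few bits.

### 4.2 Notation, Data Structures and Invariants

**Scales.** Let $Q_0=\log^{40}n$ in case (a), and $Q_0=\max\{\log^{40}n,\ n^{\gamma/2}\}$ in case (b). Put $Q_\ell=Q_{\ell-1}^{3/2}$, and let $t$ be the least index with $Q_t^2\ge n$. Then

$$1\le t=O(\log\log n),\qquad 2^t\le(\log n)^{1.71},\qquad Q_t\le n^{3/4},\qquad Q_{\ell-1}^2=Q_\ell^{4/3}.$$

Let $q_0=1$. For $\ell\ge1$, let $q_\ell$ be the least power of two that is at least $Q_\ell$.

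**Encoding.** We work in an induced subgraph $G'=G[V']$ with $n'=|V'|\ge n/2$. There are at most $n$ Boolean variables, each with a level in $\{0,\dots,t\}$. Every vertex $v$ has a *literal*, which is a variable or its negation, and $a(v)$ denotes the level of that variable. An assignment $z$ defines the set

$$U(z)=\{v\in V':\text{the literal of }v\text{ is true under }z\}.$$

We call $z$ *admissible* if $|U(z)|\ge n'/2-C_1\varepsilon n$, where $C_1$ is the constant of Lemma 8.

Every vertex also has a *degree level* $d(v)\in\{0,\dots,t\}$. For an edge $e=uv$ of $G'$, put

$$s(e)=\max\{d(u),d(v)\},\qquad j(e)=\min\{a(u),a(v)\}.$$

Let $b(v)$ be the maximum of $s(e)$ over the edges of $G'$ at $v$.

**Invariants.** We maintain edge sets $E_0,\dots,E_t$ of $G'$, which may overlap. They are represented implicitly, as explained in Section 4.8.

> **Invariant 1.** If $v\in e$, then $s(e)\le b(v)\le j(e)$. At most $nQ_\ell^2/2$ edges have $s(e)=\ell$.
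>
> **Invariant 2.** For $\ell\ge1$, there are $O(n\log n/Q_\ell^{4/3})$ variables of level at least $\ell$.
>
> **Invariant 3.** There are an admissible assignment $z^*$ and a vertex cover $R^*$ of $G'[U(z^*)]$ with $|R^*|\le C_1\varepsilon n$.
>
> **Invariant 4.** Every $e\in E_\ell$ has $s(e)\ge\ell$, and $|E_\ell|\le nQ_\ell^2$.

### 4.3 Encoding the Independent Set

To *test* a matching, we extend it to a maximal matching of $G$. If at least $\varepsilon n$ vertices remain unmatched, we output them and stop.

> **Encode**
>
> 1. Start with $w=1/n$ and no vertex frozen. Edges between unfrozen vertices have weight $w$, and all other edges keep their last weight. In each pass, freeze every unfrozen $v$ of load at least $1/(1+\varepsilon)$, record $w(v)=w$, and then multiply $w$ by $1+\varepsilon$. End after the first pass made with $w\ge1/(1+\varepsilon)$.
> 2. If at least $\varepsilon n$ vertices are unfrozen, output them and stop. Otherwise set $w(v)=1$ for them. The final weights are $y_{uv}=\min\{w(u),w(v)\}$. Let $d(v)$ be the least $\ell$ with $w(v)\ge Q_\ell^{-2}$.
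> 3. Draw independent exponential variables $\xi_u$ of mean one. If $d(v)\ge1$, the *anchor* of $v$ is its neighbor $u$ minimizing $\xi_u/y_{uv}$, and the literal of $v$ is $\neg x_{d(v),u}$. If $d(v)=0$, its literal is $x_{0,v}$. The variable $x_{\ell,u}$ has level $\ell$ and exists only if it is used.
> 4. Do the following twice, each time referring to the literals and levels held at the start of that repetition. For $\ell=t,\dots,1$, take ten copies of every $u$ with $a(u)=\ell$. Along edges of $G$, find a maximal matching between these copies and the vertices $v$ with $a(v)<\ell$ not yet served in this repetition. If $v$ is matched to a copy of $u$, then $u$ *serves* $v$, and the new literal of $v$ is the negated literal of $u$. Call $u$ *full* if all its copies are used. Split the serving edges into 21 matchings and test each.
> 5. Compute and test a maximal matching of $G$. Let $V'$ consist of the endpoints of those matching edges that contain no vertex that was ever full.

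**Lemma 8.** *There is an absolute constant $C_1$ such that, with probability at least $1/2$, Encode either outputs an independent set of size at least $\varepsilon n$, or gives $n'\ge n/2$ and Invariants 1–3. It uses $\tilde O(n)$ space and $\tilde O(1)$ passes.*

*Proof.* Call an edge *loose* if it has no endpoint in $I$. A maximal matching that passes the test has at most $n/2$ edges and covers at least $(1/2-2\varepsilon)n$ vertices of $I$. So every matching that passes has at most $2\varepsilon n$ loose edges.

*Steps 1 and 2.* Loads never exceed one, and the unfrozen vertices at the end are independent. The total weight is at most $n/2$. As $y_e\ge Q_{s(e)}^{-2}$, at most $nQ_\ell^2/2$ edges have $s(e)=\ell$. If we do not stop, the edges meeting $I$ have weight at least $(1/2-2\varepsilon)n/(1+\varepsilon)$. Hence the loose edges have weight at most $3\varepsilon n$.

*Step 3.* Let $d(v)=\ell\ge1$. The load of $v$ is at least $1/2$, so a neighbor $u$ is its anchor with probability at most $2y_{uv}$. The minimum of $\xi_u/y_{uv}$ is exponential with rate at least $1/2$. With high probability it is at most $6\ln n$ for every such $v$. Since $y_{uv}\le w(v)<Q_{\ell-1}^{-2}$, the anchor then satisfies $\xi_u\le6\ln n/Q_{\ell-1}^2$. By a Chernoff bound, only $O(n\log n/Q_{\ell-1}^2)$ vertices do so. Summing over levels gives Invariant 2.

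Let $z^*$ make $x_{\ell,u}$ true exactly when $u\in I$. Call $v$ *wrong* if its literal under $z^*$ disagrees with the statement $v\in I$. After Step 3, a vertex is wrong only if the edge to its anchor is loose. The expected number of wrong vertices is at most $12\varepsilon n$, so with probability at least $2/3$ there are at most $36\varepsilon n$.

*Step 4.* The serving edges of one repetition have maximum degree at most 11, so they split into 21 matchings. A served vertex is wrong only if its server was wrong or its serving edge is loose. One repetition therefore takes the number of wrong vertices from $N$ to at most $11N+42\varepsilon n$. At the end there are $O(\varepsilon n)$ of them.

Levels never decrease. If $u$ does not become full in a repetition, then by maximality every neighbor of $u$ ends it with level at least the old level of $u$. Initially $a=d$. So after the first repetition $a(v)\ge b(v)$ for all $v\in V'$. After the second, $a(x)\ge b(v)$ for $x=v$ and for every neighbor $x$ of $v$. This proves Invariant 1.

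*Step 5.* At most $n/10$ vertices become full in each repetition, so $n'\ge n-\varepsilon n-2n/5\ge n/2$. Also $|I\cap V'|\ge n'/2-2\varepsilon n$. Invariant 3 follows with $R^*=U(z^*)\setminus I$.

*Resources.* For each $v$, the order of all vertices $u$ by $\xi_u/\min\{w(u),w(v)\}$ is computable from memory. Binary search with one counter finds the first neighbor in this order in $O(\log n)$ passes, for all $v$ in parallel. Storing each $\xi_u$ to $O(\log n)$ bits changes the outcome with probability $o(1)$. The other steps use only counting and maximal matchings. ∎

From now on we assume that Encode has established Invariants 1–3.

### 4.4 Estimating Matchings from Vertex Samples

In Sections 4.4–4.6 the sets $E_0,\dots,E_t$ are fixed and satisfy Invariant 4.

**A random matching.** Let $\sigma$ give each vertex an independent uniform string of $\log q_t$ bits. Two vertices are in the same *$\ell$-class* if their first $\log q_\ell$ bits agree.

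For an assignment $z$, define $M_\sigma(z)$ by running greedy with free set $U(z)$. The run has stages $(\ell,j)\in\{0,\dots,t\}^2$, in increasing lexicographic order. Stage $(\ell,j)$ scans, in a fixed order, the edges $e\in E_\ell$ with $j(e)=j$ whose endpoints are in the same $\ell$-class.

Let $X^j_\sigma(z)$ be the set of vertices matched by edges with $j(e)=j$. Let $m(z)$ be the expected number of vertices matched by $M_\sigma(z)$. If $m(z)$ is small, then one small set of deletions makes $U(z)$ sparse on every level.

**Lemma 9.** *For every $z$ there is a set $R$ with $|R|\le10\,m(z)$ such that $E_0[U(z)\setminus R]$ is empty and, for $\ell\ge1$, the graph $E_\ell[U(z)\setminus R]$ has maximum degree at most $q_\ell\log^2n$.*

*Proof.* Let $R$ contain the vertices matched with probability more than $1/10$. Every edge of $E_0[U(z)]$ always has a matched endpoint, so it meets $R$.

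Suppose that $v$ has a set $\Gamma$ of $D>q_\ell\log^2n$ neighbors in $E_\ell[U(z)\setminus R]$. By Markov's inequality, with probability at least $3/4$ at most $0.4D$ of them are matched. By Fact 5, at least $D/2$ of them then stay free in the run started from $U(z)\setminus\{v\}$. With high probability each $\ell$-class contains at most $2D/q_\ell$ vertices of $\Gamma$. So with probability at least $3/4-o(1)$, at least a quarter of the $\ell$-classes contain a vertex of $\Gamma$ that stays free in the run without $v$.

That run is independent of $\sigma(v)$. If $v$ falls in one of these classes, then $v$ is matched. Otherwise the two runs would take the same edges, and a scanned edge would have both endpoints free at the end. Hence $v$ is matched with probability at least $3/16-o(1)>1/10$, contradicting $v\notin R$. ∎

**Profiles.** A *profile* is a tuple $\mathbf z=(z^0,\dots,z^t)$ whose entries are assignments or the symbol $\bot$. Put $X^j_\sigma(\bot)=\emptyset$, and define

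$$\Lambda_\sigma(v)=\big|\{j:v\in X^j_\sigma(z^j)\}\big|,\qquad g(x)=3x-x^2,\qquad F(\mathbf z)=\mathbb E_\sigma\sum_{v\in V'}g(\Lambda_\sigma(v)).$$

Note that $|g(\Lambda_\sigma(v))|\le(t+1)^2$.

**The sketch.** The algorithm draws one $\sigma$. Let $S_\ell$ be the $\ell$-class with all-zero prefix, so that $V'=S_0\supseteq S_1\supseteq\dots\supseteq S_t$. We recover $E_0$ and every $E_\ell[S_\ell]$. For $\ell\ge1$ the latter has at most $n$ edges in expectation, and we allow it $n\log n$. Recovery therefore fails with probability at most $t/\log n$, and takes $\tilde O(nQ_0^2)$ space. Define

$$f_\ell(\mathbf z)=q_\ell\sum_{v\in S_\ell:\ b(v)=\ell}g(\Lambda_\sigma(v)),\qquad f=f_0+\dots+f_t.$$

By Invariants 1 and 4, a vertex with $b(v)=\ell$ has edges only in $E_0,\dots,E_\ell$, and all of them have $j(e)\ge\ell$. Also, the stages of level $i$ act separately on each $i$-class. This gives two properties.

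- **(P1)** The function $f_\ell$ is determined by $S_0,\dots,S_\ell$, and can be computed from the sketch.
- **(P2)** The value $f_\ell(\mathbf z)$ depends only on the entries $z^j$ with $j\ge\ell$.

Adding one string modulo two to all the strings $\sigma(v)$ leaves every $M_\sigma(z)$ unchanged. So the event $v\in S_\ell$ is independent of $\Lambda_\sigma(v)$, and $\mathbb Ef(\mathbf z)=F(\mathbf z)$ for every fixed profile.

**Lemma 10.** *For $\ell=1,\dots,t$, let $\mathcal H_\ell$ be a family of profiles determined by $S_0,\dots,S_{\ell-1}$, with $\log|\mathcal H_\ell|=O(n\log^4n/Q_\ell^{4/3})$. With probability $1-O(1/n)$, we have $|S_\ell|\le2n/q_\ell$ for all $\ell$, and*

$$|f(\mathbf z)-F(\mathbf z)|\le tn/\log n\quad\text{for all }\mathbf z\in\mathcal H_1\cap\dots\cap\mathcal H_t.$$

*Proof.* The size bounds follow from Chernoff's inequality. Let $\phi_\ell(\mathbf z)=\mathbb E[f(\mathbf z)\mid S_0,\dots,S_\ell]$, so that $\phi_0=F$ and $\phi_t=f$. Fix $\ell\ge1$, a profile, and $S_0,\dots,S_{\ell-1}$ obeying the size bounds. Each vertex of $S_{\ell-1}$ enters $S_\ell$ independently with probability $q_{\ell-1}/q_\ell$. We claim that changing this decision for one vertex $u$ changes $\phi_\ell$ by at most $q_\ell\log n$.

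Couple the two cases by using the same random bits for all later samples. Give a vertex $v$ *weight* $q_{b(v)}$ if $v\in S_{b(v)}$, and weight zero otherwise. Only terms with $b(v)\ge\ell$ can change. If $u$ has such a term, its expected weight is $q_\ell$.

Consider one assignment of the profile. To compute $f$, we may run greedy while intersecting the free set with $S_i$ at the start of each level $i$. By Fact 5 the two runs differ in at most one free vertex, which we call the *odd* vertex. At the start of a level $i>\ell$, the odd vertex survives with probability $q_{i-1}/q_i$. So an odd vertex exists during level $i$ with probability at most $q_\ell/q_i$.

Suppose that a vertex $v\ne u$ of positive weight lies in some $X^j$ in only one of the runs. Then $v$ is the odd vertex at the end of a stage whose level $i$ satisfies $\ell\le i\le b(v)$. Given the samples up to level $i$, the expected weight of such a vertex is $q_{b(v)}\cdot q_i/q_{b(v)}=q_i$. Each stage thus accounts for expected weight at most $q_\ell$.

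There are $(t+1)^2$ stages and at most $t+1$ assignments. So $\phi_\ell$ changes by at most

$$2(t+1)^2\big((t+1)^3+1\big)q_\ell\le q_\ell\log n,$$

as claimed. Fact 6, with $Np\le2n/q_\ell$, now gives

$$\Pr\big[|\phi_\ell-\phi_{\ell-1}|\ge n/\log n\big]\le2\exp\Big(-\frac{n}{5q_\ell\log^4n}\Big).$$

Since $Q_\ell^{1/3}\ge\log^{20}n$ and $q_\ell\le2n^{3/4}$, we can take a union bound over $\mathcal H_\ell$ and over $\ell$. Summing the $t$ differences proves the lemma. ∎

### 4.5 Searching for a Candidate

The next procedure uses only the sketch and the encoding. Its argument $x$ assigns the variables of level above $\ell$. It returns an assignment and a profile. The *cost* of a call at level $\ell$ is $(f_0+\dots+f_\ell)(\mathbf z')$, where $\mathbf z'$ is the returned profile.

> **Search$_\ell(x,\mathbf z)$**
>
> If $\ell=-1$, return $(x,\mathbf z)$. Otherwise:
>
> 1. Extend $x$ to $x'$ by assigning the variables of level $\ell$. Among the extensions that have an admissible completion, take the first that minimizes the expected cost of this call.
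> 2. Let $(z,\mathbf z')\gets$ Search$_{\ell-1}(x',\mathbf z)$.
> 3. Toss a fair coin. On heads, return $(z,\mathbf z')$. On tails, replace the entry $z^\ell$ of $\mathbf z$ by $z$ and go to Step 2.

We start with Search$_t$, the empty assignment and the profile $(\bot,\dots,\bot)$. If recovery of the sketch failed, we use any admissible assignment instead.

Step 1 is well defined by induction on $\ell$, with the expectation taken over the coins. The expected total number of calls is less than $2^{t+2}$, whatever choices are made. To make Step 1 a finite computation, we count an execution with more than $n$ tosses as having cost zero. It then suffices to enumerate extensions and strings of $n$ coins, which takes $\tilde O(n)$ space on each of the $O(t)$ levels of recursion. When the size bounds of Lemma 10 hold, this truncation changes an expected cost by at most $(2^{t+2}/n)\cdot2(t+1)^3n\le\log^2n$.

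We first show that $F$ controls the quantity in Lemma 9.

**Lemma 11.** *For every fixed sketch, the output $(z,\mathbf z)$ of Search$_t$ satisfies $\mathbb EF(\mathbf z)\ge\frac12\mathbb E\,m(z)$.*

*Proof.* Fix a vertex $v$ and any $\sigma$, not necessarily the one used for the sketch. For the output of a call, let $\alpha_j$ indicate $v\in X^j_\sigma(z)$, and let $\beta_j$ indicate $v\in X^j_\sigma(z^j)$. We claim that every call at level $\ell$, conditioned on its arguments, satisfies

$$\mathbb E\beta_j=\tfrac12\mathbb E\alpha_j\qquad\text{for all }j\le\ell.\tag{1}$$

Take $j=\ell$ first, and note that $z^\ell=\bot$ when the call begins. Let $p_i$ be the probability that the $i$-th execution of Step 2, if it takes place, produces a $z$ with $v\in X^\ell_\sigma(z)$. That execution is the last with probability $2^{-i}$, and each coin is independent of the preceding results. Therefore

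$$\mathbb E\alpha_\ell=\sum_{i\ge1}2^{-i}p_i,\qquad \mathbb E\beta_\ell=\sum_{i\ge2}2^{-i}p_{i-1}=\tfrac12\mathbb E\alpha_\ell.$$

For $j<\ell$, condition on the number of executions and on the arguments of the last one. This does not affect the coins inside that execution, so (1) follows by induction.

Now follow the chain of last calls down from Search$_t$. The arguments of its call at level $\ell-1$ determine $\beta_\ell$. Given these arguments, (1) shows that $\sum_{j<\ell}\beta_j$ has expectation at most $1/2$, because $\sum_j\alpha_j\le1$. With $\Lambda=\sum_j\beta_j$ we get

$$\mathbb E\Lambda^2=\mathbb E\Lambda+2\sum_\ell\mathbb E\Big[\beta_\ell\sum_{j<\ell}\beta_j\Big]\le2\,\mathbb E\Lambda.$$

Hence $\mathbb Eg(\Lambda)\ge\mathbb E\Lambda=\frac12\Pr[v\text{ is matched in }M_\sigma(z)]$. Sum over $v$ and average over $\sigma$. ∎

For an upper bound we use a procedure **Guided$_\ell$**, which exists only in the analysis. It differs from Search$_\ell$ in three ways:

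- It follows $z^*$ in Step 1.
- It tosses its own coins in advance.
- Its last execution of Step 2 calls Guided$_{\ell-1}$. Earlier executions still call Search$_{\ell-1}$.

**Lemma 12.** *Every profile $\mathbf z$ returned by Guided$_t$ satisfies $F(\mathbf z)\le9|R^*|$.*

*Proof.* Each entry $z^j\ne\bot$ agrees with $z^*$ on all variables of level at least $j$. So every edge $e$ of $M_\sigma(z^j)$ with $j(e)=j$ lies inside $U(z^*)$, and therefore meets $R^*$. It follows that $\sum_v\Lambda_\sigma(v)\le2\sum_{v\in R^*}\Lambda_\sigma(v)$ for every $\sigma$. Hence

$$\sum_vg(\Lambda_\sigma(v))\le\sum_{v\in R^*}\big(6\Lambda_\sigma(v)-\Lambda_\sigma(v)^2\big)\le9|R^*|.\qquad∎$$

**Lemma 13.** *The assignment $z$ found by the search is admissible, and $\mathbb E\,m(z)=O(\varepsilon n)$ over the sketch and the coins.*

*Proof.* Admissibility is ensured by Step 1.

Call a run of Search$_t$ or Guided$_t$ *short* if it makes at most $\log^3n$ calls, not counting the simulations inside Step 1. By Markov's inequality, a run is short with probability at least $1-1/\log n$.

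Fix $\ell\ge1$. By (P1), the rule in Step 1 at any level below $\ell$ is determined by $S_0,\dots,S_{\ell-1}$. Given these sets, a short run is therefore determined by the following data:

- which of the two procedures is run;
- its coin tosses;
- the choices it makes in Step 1 at levels at least $\ell$.

By Invariant 2, these data take $O(n\log^4n/Q_\ell^{4/3})$ bits. Let $\mathcal H_\ell$ contain the profiles produced by all possible values of the data. Then Lemma 10 applies, and the profile of every actual short run lies in every $\mathcal H_\ell$.

Fix a successfully recovered sketch for which the conclusions of Lemma 10 hold. For all profiles, $|f-F|\le3(t+1)^3n$. So for the output of either procedure,

$$|\mathbb Ef-\mathbb EF|\le\big(t+3(t+1)^3\big)n/\log n\le\varepsilon n.\tag{2}$$

Next, suppose that $x$ agrees with $z^*$. We claim that the expected cost of Search$_\ell(x,\mathbf z)$ exceeds that of Guided$_\ell(x,\mathbf z)$ by at most $2(\ell+1)\log^2n$. Indeed, following $z^*$ is one of the options in Step 1, and the chosen option is optimal up to $2\log^2n$. Under the option $z^*$, condition on the arguments of the last recursive call. They have the same distribution in both procedures, and by (P2) they determine the term $f_\ell$. The remaining terms form the cost of that call, so the claim follows by induction.

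Let $\mathbf z$ and $\mathbf z^{\mathrm g}$ be the profiles returned by Search$_t$ and Guided$_t$. Combining the claim with (2) and Lemmas 11 and 12,

$$\tfrac12\mathbb E\,m(z)\le\mathbb EF(\mathbf z)\le\mathbb Ef(\mathbf z)+\varepsilon n\le\mathbb Ef(\mathbf z^{\mathrm g})+2\varepsilon n\le9|R^*|+3\varepsilon n.$$

The excluded sketches have probability $O(t/\log n)$, and $m(z)\le n$ always. ∎

### 4.6 Cleaning a Candidate

The set $R$ of Lemma 9 is not computed. We use instead a deterministic procedure that works from the top level down, which will let us recompute its results cheaply. Let $\theta_0=1$. For $\ell\ge1$, let $\theta_\ell$ be the least power of two that is at least $q_\ell\log^3n$.

> **Clean$(z)$**
>
> 1. Set $J=U(z)$, with all loads zero.
> 2. For $\ell=t,\dots,0$:
>    - For $w=2^{-\lceil\log n\rceil},\dots,1/\theta_\ell$, doubling each time: add weight $w$ to every edge of $E_\ell[J]$, then remove from $J$ all vertices of load at least one.
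>    - Let $J^\ell$ be the current set $J$.

Loads are carried over from one level to the next.

**Lemma 14.** *The graph $E_\ell[J^\ell]$ has maximum degree less than $\theta_\ell$. In particular $E_0[J^0]$ is empty. If $z$ is found by the search, then $\mathbb E|J^0|\ge n'/2-C_2\varepsilon n$ for an absolute constant $C_2\ge1$.*

*Proof.* A vertex with at least $\theta_\ell$ edges in the last step of level $\ell$ is removed. This gives the degree bound.

In the first step of a level, a load grows by less than one. In a later step it grows by at most twice its previous increase, which was less than one since the vertex survived. So all loads stay below three.

Take $R$ from Lemma 9. The edges meeting $R$ receive total weight at most $3|R|$. Level 0 gives no weight to other edges. On a level $\ell\ge1$, at most $nq_\ell\log^2n/2$ other edges receive weight, each at most $2/\theta_\ell$. The total weight is therefore at most $3|R|+tn/\log n$. Every removed vertex has load at least one, so at most $6|R|+2tn/\log n$ vertices are removed. Now apply Lemma 13. ∎

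### 4.7 Collecting and Combining the Candidates

Let $T\ge\log n$ be an integer, chosen in Section 4.8. For $\ell\ge1$, put $\pi_\ell=\min\{1,Q_\ell^{1/4}/T\}$. Call such a level *high* if $\pi_\ell=1$, and *low* otherwise. Let $h$ be the number of high levels, and let $K=h+15$.

> **Main**
>
> 1. Run Encode, and set $E_\ell=\{e\in E(G'):s(e)=\ell\}$ for all $\ell$.
> 2. Pick $K^2$ independent uniform indices from $\{1,\dots,T\}$.
> 3. For $r=1,\dots,T$:
>    - Draw a fresh sketch and run the search to obtain $z_r$.
>    - Run Clean$(z_r)$ to obtain the sets $J_r^\ell$. Store $J_r^0$ if $r$ was picked.
>    - For each $\ell\ge1$, *mark* the pair $(r,\ell)$ independently with probability $\pi_\ell$, unless level $\ell$ already has $\lfloor2Q_\ell^{1/4}\rfloor$ marks.
>    - Simultaneously for all marked pairs $(r,\ell)$, add $E_\ell[J_r^\ell]$ to $E_{\ell-1}$.
> 4. Let $W$ contain the vertices that lie in $J_r^0$ for at least $(K^2+K)/2$ of the picks. Output the vertices left unmatched by a maximal matching of $G[W]$.

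**Lemma 15.** *Invariant 4 holds throughout Main.*

*Proof.* Edges are only copied to lower levels. Each mark at level $\ell$ adds at most $n\theta_\ell/2\le2nQ_\ell\log^3n$ edges to $E_{\ell-1}$. Since $Q_\ell^{1/12}\ge\log^5n$, the total added is at most

$$4nQ_\ell^{5/4}\log^3n\le nQ_\ell^{4/3}/2=nQ_{\ell-1}^2/2.$$

Invariant 1 bounds the initial size by the same amount. ∎

**Lemma 16.** *If $4C_2\varepsilon\le1/K$, the output of Main has expected size $\Omega(\varepsilon n)$.*

*Proof.* We show that $W$ is large and spans few edges. The sets $J_r^0$ are independent of the picks.

*The size of $W$.* Let $p_v$ be the fraction of rounds with $v\in J_r^0$. Let $Y$ count the vertices with $p_v\ge1/2-4C_2\varepsilon$. Since $n'\ge n/2$,

$$\sum_vp_v\le n'/2-2C_2\varepsilon n+Y.$$

Lemma 14 therefore gives $\mathbb EY\ge C_2\varepsilon n$. Each vertex counted by $Y$ enters $W$ with probability at least

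$$\Pr\big[\mathrm{Bin}(K^2,\ 1/2-1/K)\ge(K^2+K)/2\big].$$

This is positive for each $K\ge15$. By the central limit theorem it tends to the probability that a standard normal variable exceeds three. It is thus bounded below by an absolute constant, and $\mathbb E|W|=\Omega(\varepsilon n)$.

*The edges inside $W$.* The *current level* of an edge $e$ is the least $\ell$ with $e\in E_\ell$. Round $r$ *violates* $e$ if both endpoints lie in $J_r^0$. By Lemma 14, an edge of current level 0 is never violated.

With probability $1-O(1/n)$ no level reaches its limit on marks, so we may ignore the limits. If $e$ is violated at current level $\ell\ge1$, it moves down with probability $\pi_\ell$, using a coin tossed after the violation. Hence $e$ is violated at most once at each high level. With probability $1-O(1/n)$, every edge is violated at most $10\ln n/\pi_\ell$ times at each low level $\ell$.

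In that event, consider an edge of final level $\ell$. The rounds that violate it at a low level make up a fraction at most

$$10\ln n\sum_{i\ge\max\{\ell,1\}}Q_i^{-1/4}\le Q_\ell^{-1/5}$$

of all rounds. Call the edge *bad* if at least 15 picks fall on these rounds. By Invariant 4, the expected number of bad edges is at most

$$\sum_{\ell=0}^tnQ_\ell^2\big(K^2Q_\ell^{-1/5}\big)^{15}\le2nK^{30}/Q_0=o(\varepsilon n).$$

The picks are distinct except with probability $K^4/T=o(\varepsilon)$. If they are distinct, an edge that is not bad is violated by at most $h+14<K$ picks. But any two vertices of $W$ share at least $K$ picks. So every edge inside $W$ is bad, and the final matching removes $o(\varepsilon n)$ vertices in expectation. ∎

### 4.8 Completing the Proof of Theorem 4

It remains to choose $T$ and to give access to the sets $E_\ell$ within the resource bounds.

**Few Rounds.** In case (b), and in case (a) with $\gamma\le(\log n)^{-1/3}$, take $T=\lceil\log n\rceil$. Then $h\le t=O(\log(1/\gamma))$. Store all sets $J_r^\ell$ and all marks. Membership of a pair in $E_\ell$ can then be decided from memory. Main uses $\tilde O(1)$ passes and $\tilde O(nQ_0^2)$ space, as required.

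**Many Rounds.** In case (a) with $\gamma>(\log n)^{-1/3}$, take $T=\lceil n^{\zeta\gamma^2}\rceil$ for a small absolute constant $\zeta>0$. Then $T\ge\log n$. A high level has $T^4\le Q_\ell\le n$, so

$$h\le1+\log_{3/2}\big(1/(\zeta\gamma^2)\big).$$

Level $\ell$ has at most $\mu_\ell=\min\{T,\lfloor2Q_\ell^{1/4}\rfloor\}$ marks. For a mark $(r,\ell)$ we store only $r$ and the values of $z_r$ on variables of level at least $\ell$. By Invariant 2 this takes $\tilde O(n)$ space in total.

These values determine $U(z_r)\cap V_\ell$, where $V_\ell=\{v\in V':a(v)\ge\ell\}$. By Invariants 1 and 4, all edges of $E_\ell,\dots,E_t$ lie inside $V_\ell$. Since Clean is deterministic and works downward, we can recompute $J_r^\ell\cap V_\ell$ from the stored values and from the sets $E_\ell,\dots,E_t$ as they stood in round $r$.

Let $\rho_\ell(e)$ be the first round at whose start $e\in E_\ell$, or $\infty$ if there is none so far. It equals 1 if $s(e)=\ell$. Otherwise

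$$\rho_\ell(e)=1+\min\{r:\ (r,\ell+1)\text{ is marked},\ \rho_{\ell+1}(e)\le r,\ e\subseteq J_r^{\ell+1}\cap V_{\ell+1}\},\tag{3}$$

where an empty minimum is $\infty$. We use this definition for all pairs, so that insertions and deletions of the same pair cancel.

An *$\ell$-scan* is a sequence of passes that delivers each update inside $V'$ exactly once, together with $\rho_\ell(e)$. The sketch and Clean use only linear counters. So one $\ell$-scan replaces one pass over $E_\ell$, for the current round or any earlier one. Let $P_\ell$ bound the number of passes in a scan of level at least $\ell$. Clearly $P_t=1$.

To perform an $(\ell-1)$-scan, split $V'$ into $\mu_\ell$ blocks of nearly equal size. For each unordered pair of blocks, possibly equal, do the following.

1. Recompute the sets $J_r^\ell\cap V_\ell$ for the marks $(r,\ell)$, one at a time. Keep only their restrictions to the two blocks, which take $O(n)$ bits altogether.
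2. Perform an $\ell$-scan. Deliver the updates between the two blocks, computing $\rho_{\ell-1}$ from (3).

Each recomputation uses $O(t\log n)$ scans of level at least $\ell$. The recursion has depth at most $t$ and uses $\tilde O(n)$ space at each depth. Moreover,

$$P_{\ell-1}\le O(\mu_\ell^3\,t\log n)\cdot P_\ell.$$

Low levels have $Q_\ell^{1/4}<T$, and $Q_{\ell-1}=Q_\ell^{2/3}$. The product of $Q_\ell^{1/4}$ over the low levels is therefore at most $T^3$. Hence $\prod_\ell\mu_\ell\le2^tT^{h+3}$, and Main makes at most

$$T^{3h+10}(\log n)^{O(t)}$$

passes. As $\zeta\to0$, the quantity $\zeta\gamma(3h+10)$ tends to zero uniformly in $\gamma\le1/2$. So for a small enough absolute $\zeta$, the first factor is at most $n^{\gamma/2}$. The second is $2^{O((\log\log n)^2)}\le n^{\gamma/2}$.

**The Constants.** In every case $K\le C_3\log(1/\gamma)$ for an absolute constant $C_3$. Take $c_0=\min\{1/100,\ 1/(4C_2C_3)\}$. Then $4C_2\varepsilon\le1/K$, and Lemmas 8 and 16 give an independent set of expected size $\Omega(\varepsilon n)$. This proves Theorem 4, and with it Theorem 2. ∎

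## 5 Concluding Remarks

Space nearly linear in the solution size suffices to beat the maximal matching bound for Vertex Cover by a constant, with an arbitrarily small polynomial number of passes. Several questions remain.

**Fewer Passes.** Is a constant improvement possible with $\tilde O(k)$ space and polylogarithmically many passes? In our algorithm an edge may be violated once on each high level. With polylogarithmically many rounds there are $\Theta(\log\log k)$ such levels, which accounts for the ratio in Corollary 3. We have no lower bound showing that this loss is necessary.

**Better Ratios and Other Problems.** We do not know the best ratio achievable in $\tilde O(k)$ space with polynomially many passes. It would also be interesting to extend the method to weighted Vertex Cover and to $d$-Hitting Set, where the greedy ratio is $d$.
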